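\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\S}{\mathbb{S}}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\title{An elementary proof of the tail formula\\
for the moment index in projection pursuit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under multivariate normality, the maximized moment index of Jones and Sibson
converges in law to the maximum over a sphere of the sum of the squares of a
Gaussian cubic form and a Gaussian quartic form. Kuriki and Takemura
\cite{KT} found the tail probability of this limit up to an exponentially
smaller remainder. A short proof of their formula is given, with the same
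coefficients and the same remainder. The coefficients are read off from the
expected determinant of a symmetric matrix with independent entries. The
exponent of the remainder comes from one application of the Cauchy--Schwarz
inequality, which replaces both the local and the global analysis of the
critical radius.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

\subsection{The significance of the moment index}

Projection pursuit looks for a direction in which a sample
$X_1,\ldots,X_n\in\R^q$ appears least normal. For $h$ in the unit sphere
$\S^{q-1}$, let $B_{1,n}(h)$ and $B_{2,n}(h)$ be the sample skewness and
excess kurtosis of $\langle X_1,h\rangle,\ldots,\langle X_n,h\rangle$.
Jones and Sibson \cite{JS} score the direction $h$ by the moment index
\[
 I_n(h)=\frac{n}{6}B_{1,n}(h)^2+\frac{n}{24}B_{2,n}(h)^2 .
\]
To decide whether the best score is more than noise, one needs the
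distribution of $\max_h I_n(h)$ for a normal population. Kuriki and Takemura
\cite{KT} identified its limit as $n\to\infty$, and their main theorem is an
expansion of the upper tail of that limit.

Their proof, the only one we know of, has three parts. First, the connection
and the curvature tensor of an index manifold are computed and inserted in
Weyl's tube formula. Second, the local critical radius of the manifold is
found from a fourth order expansion, obtained by symbolic computation, and a
maximization in two parameters. Third, the critical points of the covariance
function are classified, and a lemma of \cite{TTA} shows that the local
radius is the global one.

Here the second and third parts are replaced by one algebraic inequality,
proved for all pairs of points at once, and the first part by the lengths of
two explicit vectors. The only result quoted in the proof is the change of
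variables formula for integrals.

Section \ref{sec:main} states the theorem. Section \ref{sec:tube} proves the
form of the tube method that we need, and Section \ref{sec:proofs} applies it
to the moment index.

\subsection{The tube method and related work}

The volume of a tube was computed by Hotelling \cite{Hotelling} and Weyl
\cite{Weyl}. For its use in approximating the maxima of Gaussian fields, see
Sun \cite{Sun} and Kuriki and Takemura \cite{KT01}. Section \ref{sec:tube} is
this classical argument, carried out directly for the Gaussian measure and
stopped before intrinsic curvature is introduced. Its hypothesis is the
two-point description of the critical radius found in \cite{Federer},
\cite{JJ} and \cite{KT01}. Counting global maximizers in this way also
underlies Taylor, Takemura and Adler \cite{TTA} and Aza\"{\i}s and Wschebor
\cite{AW}.

For a single Gaussian form, Cazzaniga, Lerario and Rosana \cite{CLR} obtain
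the tube coefficients from the expected determinant of a Gaussian matrix.
Breiding and Eggleston \cite{BE} extend this to Segre--Veronese manifolds by
means of weighted matchings. The expansion of an expected determinant over
matchings goes back to Godsil and Gutman \cite{GG}. We apply the same idea in
Section \ref{subsec:kappa}. Again for a single form, Aza\"{\i}s, Dalmao and
De Castro \cite{ADD} give non-asymptotic tail bounds, using a global variance
bound analogous to (\ref{hyp}) below.

From \cite{KT} we keep the parametrization (\ref{x}) with its metric, the
expression (\ref{Qx}), and the count of pairings that ends Section
\ref{subsec:kappa}. The step that we believe to be new is the proof of the
inequality in Section \ref{subsec:rho}.

\section{Main result}
\label{sec:main}

Let $q\ge1$ and $p=q^3+q^4$. Let $\xi=(\xi_1,\xi_2)$ be a standard normal
vector in $\R^{q^3}\times\R^{q^4}=\R^p$, and put
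\[
 I(h)=\langle h^{\otimes3},\xi_1\rangle^2+\langle h^{\otimes4},\xi_2\rangle^2,
 \qquad h\in\S^{q-1},
\]
where $h^{\otimes k}$ is the $k$th Kronecker power. The limit mentioned in
the introduction is $\max_h I(h)$. Write $\bar G_\nu$ for the upper tail
function of the chi-square law with $\nu$ degrees of freedom, and
$\Omega_q=2\pi^{q/2}/\Gamma(q/2)$ for the volume of $\S^{q-1}$. Let
\[
 v=v(\theta)=3\cos^2\theta+4\sin^2\theta,\qquad
 E_k=\int_{-\pi/2}^{\pi/2}v(\theta)^k\,d\theta .
\]

\begin{thm}[Kuriki and Takemura {\cite[Theorem 2.2]{KT}}]
\label{thm:main}
As $c\to\infty$,
\begin{equation}
\label{main}
 P\Bigl(\max_{h\in\S^{q-1}}I(h)\ge c^2\Bigr)
 =\sum_{\substack{0\le e\le q\\ e\ \mathrm{even}}}
 \kappa_e\,\frac{\Gamma((q+1-e)/2)}{2^{1+e/2}\pi^{(q+1)/2}}\,
 \bar G_{q+1-e}(c^2)+O\bigl(c^{p-2}e^{-\rho_c c^2/2}\bigr),
\end{equation}
where
\begin{equation}
\label{kappa}
 \kappa_e=\Omega_q\,\frac{(-3)^{e/2}(q-1)!}{(q-e)!}
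 \sum_{j=0}^{e/2}\frac{q-e-2j}{(e/2-j)!\,j!}\,(-2)^jE_{(q-1-e)/2-j}
\end{equation}
and
\begin{equation}
\label{rho}
 \rho_c=\frac{25}{16}.
\end{equation}
\end{thm}

\section{The tube method in Gaussian form}
\label{sec:tube}

\subsection{Normal spaces and second derivatives}

Let $T$ be a compact $q$ dimensional manifold without boundary. Let
$x:T\to\S^{p-1}$ be a smooth immersion that is exactly two-to-one onto its
image $M$, and let $dV$ be the volume element it induces on $T$.

Given $t\in T$, take local coordinates in which the $q$ derivatives
$\partial_ix$ are orthonormal at $t$. Let $N_t\subset\R^p$ be the orthogonal
complement of $x(t)$ and these derivatives, so that $\dim N_t=p-q-1$, and let
$Q_t$ be the orthogonal projection onto $N_t$. For $u\in\R$ and $\eta\in N_t$
put
\[
 A_t(\eta)=\bigl(\langle\eta,\partial_i\partial_jx(t)\rangle\bigr)_{i,j},
 \qquad D_t(u,\eta)=\det\bigl(uI_q-A_t(\eta)\bigr).
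\]
Another choice of such coordinates conjugates $A_t(\eta)$ by an orthogonal
matrix. Thus $D_t(u,\eta)$ is well defined. It is continuous in $(t,u,\eta)$
and homogeneous of degree $q$ in $(u,\eta)$.

\subsection{Tail probability of the maximum}

We use the change of variables formula with multiplicities
\cite[Section 3.3]{EG}. If $\Phi$ is a smooth map from a $p$ dimensional
manifold with a volume element into $\R^p$, then for Borel sets $U$ and Borel
functions $f\ge0$,
\begin{equation}
\label{area}
 \int_U(f\circ\Phi)\,|\det d\Phi|
 =\int_{\R^p}f(y)\,\#\bigl(U\cap\Phi^{-1}(y)\bigr)\,dy .
\end{equation}

\begin{prop}
\label{prop:tail}
Suppose that, for some $\lambda>0$,
\begin{equation}
\label{hyp}
 \|Q_t\tilde x\|\le\lambda\bigl(1-\langle x(t),\tilde x\rangle\bigr)
 \qquad\text{for all } t\in T,\ \tilde x\in M,
\end{equation}
and let $\rho=1+\lambda^{-2}$. Then, as $c\to\infty$,
\begin{equation}
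\label{tail}
\begin{split}
 P\Bigl(\max_{t\in T}\langle x(t),\xi\rangle\ge c\Bigr)
 ={}&\frac{1}{2(2\pi)^{(q+1)/2}}\int_T\int_c^\infty
 \E\bigl[D_t(u,Q_t\xi)\bigr]e^{-u^2/2}\,du\,dV\\
 &+O\bigl(c^{p-2}e^{-\rho c^2/2}\bigr).
\end{split}
\end{equation}
\end{prop}

\begin{proof}
The triples $(t,u,\eta)$ with $t\in T$, $u\in\R$, $\eta\in N_t$ form a $p$
dimensional manifold. Define $\Phi(t,u,\eta)=ux(t)+\eta$ and, for $c>0$,
\begin{align*}
 U&=\{(t,u,\eta)\mid u\ge c,\ u^2+\|\eta\|^2<\rho c^2\},\\
 W&=\{y\in\R^p\mid \max\nolimits_t\langle x(t),y\rangle\ge c,\
      \|y\|^2<\rho c^2\}.
\end{align*}
Clearly $\Phi(U)\subset W$.

Let $y=\Phi(t,u,\eta)$ with $(t,u,\eta)\in U$. Then
$\|\eta\|^2<(\rho-1)c^2$, so $\lambda\|\eta\|<u$. If $\tilde x\in M$ differs
from $x(t)$, then $r=\langle x(t),\tilde x\rangle<1$, and (\ref{hyp}) gives
\[
 \langle\tilde x,y\rangle\le ur+\lambda\|\eta\|(1-r)<u=\langle x(t),y\rangle .
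\]
So $x(t)$ is the unique maximizer of $\langle\cdot,y\rangle$ on $M$.
Conversely, if $y\in W$ and $t$ maximizes $\langle x(\cdot),y\rangle$, then
$y$ is orthogonal to all $\partial_ix(t)$. Hence $y=ux(t)+\eta$ for a unique
pair $(u,\eta)$, and $(t,u,\eta)\in U$. Since $x$ is two-to-one, every point
of $W$ has exactly two preimages in $U$.

To find the Jacobian, write $\eta=\sum_k\eta_kn_k(t)$ in a local orthonormal
frame of $N_t$. The derivatives of $\Phi$ in $u$ and $\eta_k$ are $x$ and
$n_k$. Differentiating the identities $\langle\Phi,\partial_jx\rangle=0$ and
$\langle x,\partial_jx\rangle=0$ gives, at $t$,
\[
 \langle\partial_i\Phi,\partial_jx\rangle
 =-\langle\Phi,\partial_i\partial_jx\rangle
 =\bigl(uI_q-A_t(\eta)\bigr)_{ij}.
\]
In the orthonormal basis $(\partial_jx,x,n_k)$, therefore, $d\Phi$ is block
triangular with determinant $D_t(u,\eta)$. The same display shows that
$uI_q-A_t(\eta)$ is minus the Hessian of $\langle x(\cdot),y\rangle$ at $t$.
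On $U$ the point $t$ is a maximizer, so $D_t(u,\eta)\ge0$. Now (\ref{area})
yields
\[
 2P(\xi\in W)=(2\pi)^{-p/2}\int_U
 D_t(u,\eta)\,e^{-(u^2+\|\eta\|^2)/2}\,d\eta\,du\,dV .
\]

Finally, remove the upper bound $\rho c^2$ from the definitions of both $W$
and $U$. With $R^2=u^2+\|\eta\|^2$ we have $D_t(u,\eta)=O(R^q)$ uniformly in
$t$, and $(u,\eta)$ ranges over a space of dimension $p-q$. By polar
coordinates, each side changes by
\[
 O\Bigl(\int_{c\sqrt\rho}^\infty R^{p-1}e^{-R^2/2}\,dR\Bigr)
 =O\bigl(c^{p-2}e^{-\rho c^2/2}\bigr).
\]
Since $Q_t\xi$ is standard normal in $N_t$, integrating out $\eta$ gives
(\ref{tail}).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proofs}

Take $T=\S^{q-1}\times(\R/2\pi\Z)$ and
\begin{equation}
\label{x}
 x(h,\theta)=(\cos\theta\,h^{\otimes3},\ \sin\theta\,h^{\otimes4})\in\S^{p-1}.
\end{equation}
As $\max_\theta\langle x(h,\theta),\xi\rangle=I(h)^{1/2}$, the left sides of
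(\ref{main}) and (\ref{tail}) agree. A nonzero component of $x(h,\theta)$
determines $h$ up to sign. Hence the preimages of $x(h,\theta)$ are exactly
$(h,\theta)$ and $(-h,\pi-\theta)$.

Fix $t=(h,\theta)$ and drop the subscript $t$. Extend $h$ to an orthonormal
basis $h,h_1,\ldots,h_{q-1}$ of $\R^q$, and use the chart
$\tau\mapsto(1-\|\tau\|^2)^{1/2}h+\sum_i\tau_ih_i$ on the sphere. Write
$\partial_0=\partial/\partial\theta$, and $\partial_i=\partial/\partial\tau_i$
for $i\ge1$. By the product rule, at $\tau=0$,
\[
 \partial_ih^{\otimes k}=[i]_k,\qquad
 \partial_i\partial_jh^{\otimes k}=[ij]_k-k\delta_{ij}h^{\otimes k}
 \qquad(i,j\ge1).
\]
Here $[i]_k$ is the sum over the $k$ ways of replacing one factor of
$h^{\otimes k}$ by $h_i$, and $[ij]_k$ is the sum over the $k(k-1)$ ways of
replacing one factor by $h_i$ and another by $h_j$. The tensors
$h^{\otimes k}$, $[i]_k$, $[ij]_k$ $(i\le j)$ involve different multisets of
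factors, so they are mutually orthogonal. Also $\|[i]_k\|^2=k$, and
$\|[ij]_k\|^2=k(k-1)$ for $i\ne j$. In particular, the vectors
\[
 \partial_0x=(-\sin\theta\,h^{\otimes3},\ \cos\theta\,h^{\otimes4}),\qquad
 \partial_ix=(\cos\theta\,[i]_3,\ \sin\theta\,[i]_4)\quad(i\ge1)
\]
are mutually orthogonal, with squared lengths $1$ and $v$. So $x$ is an
immersion and $dV=v^{(q-1)/2}\,dh\,d\theta$. Note that $x$ and $\partial_0x$
span the same plane as $(h^{\otimes3},0)$ and $(0,h^{\otimes4})$.

It remains to evaluate the integral in (\ref{tail}) and to verify (\ref{hyp})
with $\lambda=4/3$.

\subsection{Proof of (\ref{kappa})}
\label{subsec:kappa}

We have $Q\partial_0^2x=-Qx=0$ and, for $i,j\ge1$,
\begin{align*}
 Q\partial_0\partial_ix
 &=\partial_0\partial_ix-\frac{\sin\theta\cos\theta}{v}\,\partial_ix
  =\frac1v\,(-4\sin\theta\,[i]_3,\ 3\cos\theta\,[i]_4),\\
 Q\partial_i\partial_jx&=(\cos\theta\,[ij]_3,\ \sin\theta\,[ij]_4).
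\end{align*}
The first vector has squared length $12/v$. For $i\ne j$ the second has
squared length $6\cos^2\theta+12\sin^2\theta=6v-12$. After rescaling the
coordinates, $A=A(Q\xi)$ has entries
\[
 A_{ij}=\frac{\langle\xi,Q\partial_i\partial_jx\rangle}
             {\|\partial_ix\|\,\|\partial_jx\|},\qquad 0\le i,j\le q-1 .
\]
The vectors $Q\partial_i\partial_jx$ with $0\le i\le j$ are mutually
orthogonal, so the corresponding entries are independent centered normal
variables. With $\gamma=-2/v$,
\[
 \E A_{0i}^2=\frac6v\,(-\gamma)\quad(i\ge1),\qquad
 \E A_{ij}^2=\frac6v\,(1+\gamma)\quad(1\le i<j).
\]

Expand $\det(uI_q-A)$ over permutations and take expectations. A cycle of
length three or more contains an off-diagonal entry exactly once, so its term
vanishes. In the other terms, a fixed point contributes $u$ and a
transposition $(i\,j)$ contributes $-\E A_{ij}^2$. For $e=2m$ there are
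$q!/\{(q-e)!\,m!\,2^m\}$ products of $m$ disjoint transpositions, and by
symmetry a fraction $e/q$ of them move the index $0$. Hence
$\E\det(uI_q-A)=\sum_{e\ \mathrm{even}}H_e\,u^{q-e}$, where
\begin{align*}
 H_e&=\frac{(q-1)!}{(q-e)!\,m!}\Bigl(-\frac3v\Bigr)^m
   \bigl\{(q-e)(1+\gamma)^m-2m\gamma(1+\gamma)^{m-1}\bigr\}\\
 &=\frac{(-3)^m(q-1)!}{(q-e)!}\sum_{j=0}^m
   \frac{q-e-2j}{(m-j)!\,j!}\,(-2)^j\,v^{-m-j}.
\end{align*}
Since $\int_0^{2\pi}v^k\,d\theta=2E_k$, the number $\frac12\int_TH_e\,dV$ is
the $\kappa_e$ of (\ref{kappa}). Moreover,
\[
 \frac{1}{(2\pi)^{(q+1)/2}}\int_c^\infty u^{q-e}e^{-u^2/2}\,du
 =\frac{\Gamma((q+1-e)/2)}{2^{1+e/2}\pi^{(q+1)/2}}\,\bar G_{q+1-e}(c^2).
\]
So the main term of (\ref{tail}) is the sum in (\ref{main}).

\subsection{Proof of (\ref{rho})}
\label{subsec:rho}

Let $\tilde x=(a\,\tilde h^{\otimes3},\,b\,\tilde h^{\otimes4})$, with
$a^2+b^2=1$, be any point of $M$. Put $s=\langle h,\tilde h\rangle$,
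$z=s^2\in[0,1]$ and
\[
 r=\langle x,\tilde x\rangle=as^3\cos\theta+bs^4\sin\theta,\qquad
 w=3as^2\cos\theta+4bs^3\sin\theta .
\]
The projection of $\tilde x$ onto the plane of $(h^{\otimes3},0)$ and
$(0,h^{\otimes4})$ has squared length $a^2z^3+b^2z^4$. For $i\ge1$ we have
$\langle\tilde x,\partial_ix\rangle=w\langle\tilde h,h_i\rangle$, and
$\sum_i\langle\tilde h,h_i\rangle^2=1-z$. Therefore
\begin{equation}
\label{Qx}
 \|Q\tilde x\|^2=1-a^2z^3-b^2z^4-(1-z)\frac{w^2}{v}
 =(1-z)\Bigl(1+z+z^2+b^2z^3-\frac{w^2}{v}\Bigr).
\end{equation}

Consider the following two vectors of $\R^3$:
\[
 \bigl(3\sqrt{1-z},\ \ s\sqrt v,\ \ s\cos\theta\bigr),\qquad
 \Bigl(\frac43(1-r),\ \ \sqrt{1-z}\,\frac{w}{\sqrt v},\ \ \sqrt{1-z}\,az\Bigr).
\]
Because $sw+as^3\cos\theta=4r$, their inner product is $4\sqrt{1-z}$. Because
$v+\cos^2\theta=4$, the first has squared length $9-5z$. The Cauchy--Schwarz
inequality thus reads
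\[
 \frac{16}{9}(1-r)^2\ge(1-z)\Bigl(\frac{16}{9-5z}-a^2z^2-\frac{w^2}{v}\Bigr).
\]
When (\ref{Qx}) is subtracted, the terms $w^2/v$ cancel, and $\theta$
disappears from the right side. Using $a^2z^2+b^2z^3\le z^2$, we obtain
\[
 \frac{16}{9}(1-r)^2-\|Q\tilde x\|^2
 \ge(1-z)\Bigl(\frac{16}{9-5z}-1-z-2z^2\Bigr)
 =\frac{(1-z)^3(7+10z)}{9-5z}\ge0 .
\]
This is (\ref{hyp}) with $\lambda=4/3$. Proposition \ref{prop:tail} therefore
applies with $\rho=1+9/16=25/16$, and Theorem \ref{thm:main} is proved.
\qed

\begin{rem}
The theorem needs only this upper bound, but for $q\ge2$ the constant $4/3$
is the smallest possible. Take $\theta=0$, $z=1-\varepsilon$,
$b^2=3\varepsilon/2$ and $a,s>0$. As $\varepsilon\to0$, (\ref{Qx}) gives
\[
 \|Q\tilde x\|^2=\varepsilon^2\bigl\{1+2z+\tfrac32(3z^2+z^3)\bigr\}
 \sim9\varepsilon^2,
\]
while $1-r=1-az^{3/2}\sim9\varepsilon/4$. The smallest $\lambda$ in
(\ref{hyp}) is the cotangent of the critical radius of $M$ (\cite{JJ},
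\cite{KT01}). So we also recover the value $\tan^{-1}(3/4)$ found in
\cite{KT}.
\end{rem}

\end{document}
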